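\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Scholium}[Theorem]{Scholium}
\newtheorem{Problem}[Theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbf C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Deg}{Deg}

\begin{document}
\title{The Degree of Noether's Irreducibility Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
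\maketitle

\medskip
\parbox{12cm}{\small
By a theorem of Ruppert, the reducible forms of degree $d$ in three or more
variables are the common zeros of polynomials of degree $d^2-1$ in the
coefficients. We prove that this degree is optimal up to a constant factor.
A single special curve forces the lower bound, whereas the irreducibility of
a general plane curve is detected in degree $O(d^{3/2})$.}
\medskip \medskip

Let $P_n$ be the space of complex polynomials in $x,y$ of total degree at most
$n$. After homogenising with a third variable $z$, this is the space of ternary
forms of degree $n$, and the word `reducible' will always refer to the form.
Given positive integers $a \le b$ with sum $d$, put
\[ X_{a,b} = \{GH : G \in P_a,\ H \in P_b\}, \qquad
   X_d = \bigcup_{a+b=d} X_{a,b}. \]
These are closed cones in $P_d$. Polynomials on $P_d$ whose common zero set is
$X_d$ are called \emph{Noether forms}, after \cite{Noether}. Let $\nu(d)$ be the
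least integer such that there is a system of Noether forms of degree at most
$\nu(d)$. We take up two problems:
\begin{itemize}
\item[(I)] finding the order of growth of $\nu(d)$, and
\item[(II)] deciding whether equations of this degree are needed to recognise
a general curve as irreducible, or only for special curves.
\end{itemize}

Noether forms underlie effective versions of the theorems of Bertini and
Ostrowski (see e.g.~\cite{BCN,Kaltofen}), and most of the work on them concerns
upper bounds. Kaltofen \cite{Kaltofen} constructed forms of degree $O(d^6)$
valid in all characteristics. In characteristic zero the best bound is Ruppert's
\cite{Ruppert}. He found a matrix with $d^2-1$ columns, linear in $F \in P_d$,
whose columns are dependent exactly when $F$ is reducible. Thus
$\nu(d) \le d^2-1$, and the same bound holds in any number of variables.
Later treatments are in \cite{BC,Gao}, and a representation-theoretic one is
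in \cite{FGOV}.

In the opposite direction, Ruppert gave a pencil with exactly $3(d-1)$ reducible
members (see also \cite{CL}). Restriction to this pencil shows that
$\nu(d) \ge 3(d-1)$. I know of no superlinear lower bound in the literature.

We solve problem I by showing that Ruppert's upper bound has the correct order.
The proof also uses a pencil, but one with only two reducible members. Let
\[ W = x^d+y-1. \]
This is irreducible, being equivalent to the binomial $x^d+yz^{d-1}$.

\begin{Main} \label{thm.A}
Let $N = \lfloor a/14 \rfloor \lfloor a/4 \rfloor$, and let $\Phi$ be a
polynomial on $P_d$ which vanishes on $X_{a,b}$. Then
$\Phi(x^d-1+\lambda y)$ is divisible by $\lambda^{N+1}$.
In particular, if $\deg \Phi \le N$, then $\Phi(W)=0$.
\end{Main}

So the ideal of $X_{a,b}$ has a minimal generator of degree greater than $N$.
Taking $a = \lfloor d/2 \rfloor$, and quoting Ruppert for the second inequality,
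we get the following.

\begin{Main} \label{thm.B}
For all $d \ge 2$,
\[ \lfloor d/28 \rfloor \lfloor d/8 \rfloor < \nu(d) \le d^2-1. \]
The same bounds hold for reducible forms in any number $n \ge 3$ of variables.
\end{Main}

For the last statement, restrict an equation to the forms which involve only
$x,y,z$, and note that $W$ stays irreducible when variables are added. It also
follows that Ruppert's matrix has optimal size up to a constant: if a matrix of
linear forms on $P_d$ has rank at most $r$ exactly on $X_d$, then
$r \ge \lfloor d/28 \rfloor \lfloor d/8 \rfloor$.

The answer to problem II is that the general curve is much easier.

\begin{Main} \label{thm.C}
There is a nonzero polynomial of degree at most $(2\sqrt{2d}+5)\,d$ which
vanishes on $X_d$.
\end{Main}

Theorem \ref{thm.A} is therefore not explained by an absence of equations in
low degree. It rests on the fact that the $d$ branches of $W$ along the line
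$y=0$ are scalar multiples of one power series. For a subset of the branches to
lie on a curve of the expected degree to order $J$, one normally needs about
$J^2/2$ conditions. For $W$ fewer than $J$ suffice, and we can take $J$
proportional to $d$.

The next section fixes notation and proves two lemmas. In \S\ref{sec.lower}
we prove Theorem \ref{thm.A}, and in \S\ref{sec.general} Theorem \ref{thm.C}.
The conditions on branches just mentioned are the classical Reiss relations;
see Wood \cite{Wood} and Weimann \cite{Weimann}. The only outside result needed
for Theorem \ref{thm.A} is a standard fact on Castelnuovo--Mumford regularity.

\section{Preliminaries}

\subsection{Weights}
The coefficient of $x^iy^r$, regarded as a coordinate on $P_d$, is given
\emph{weight} $r$. We will also use variables $v_1,v_2,\dots$, where $v_s$ has
weight $s+1$. The weight of a polynomial is the largest weight of a monomial
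occurring in it.

The substitution $y \mapsto \lambda y$ preserves $X_{a,b}$. Hence if $\Phi$
vanishes on $X_{a,b}$, then so does its component $\Phi_w$ of each pure weight
$w$. Moreover
\begin{equation} \label{eq.isobaric}
 \Phi(x^d-1+\lambda y) = \sum_w \lambda^w\, \Phi_w(W).
\end{equation}

\subsection{Truncation} \label{sec.trunc}
Fix an integer $J \ge 1$ and let $R = \CC[y]/(y^J)$. The image of
$K \in \CC[x,y]$ in $R[x]$ is written $\ov K$. Elements of $R$ and $R[x]$ are
identified with their representatives of degree less than $J$ in $y$. The image
$\ov P_n$ of $P_n$ then becomes a subspace of $P_n$. It contains every element
of $R[x]$ of degree at most $n-J+1$ in $x$.

Let $\cA \subseteq R[[t]]$ be the set of series $\sum g_s(y)\,t^s$ such that
$\deg g_s \le s$ for all $s$. It is a subring, it contains $t^J R[[t]]$, and it
contains the exponential of each of its elements without constant term. If
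$\widehat G \in \cA$ is a polynomial of degree at most $n$ in $t$, then
\begin{equation} \label{eq.lift}
 x^n\, \widehat G(1/x) \in \ov P_n.
\end{equation}

\subsection{Divisibility}
The first lemma says that no equation of low degree detects whether one form
divides another. The use of kernel bundles below is the familiar one from the
theory of Veronese syzygies (cf.~\cite{Green}).

\begin{Lemma} \label{lemma.div}
Let $r \ge 1$ and $q \ge 0$. Let $\theta(H,B)$ be a function on
$P_r \times P_{r+q}$ which is a polynomial of degree at most $q$ in $H$ and is
linear in $B$. If $\theta(H,HL)=0$ for all $H \in P_r$ and $L \in P_q$, then
$\theta=0$.
\end{Lemma}

\begin{proof}
We may assume that $\theta$ is homogeneous of degree $n \le q$ in $H$. It is
then a linear functional on $\Sym^n P_r \otimes P_{r+q}$ which kills all
elements $H^n \otimes HL$. We must show that these elements span the space.

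On $\PP^2$, let $\cE$ be the kernel of the evaluation map
$P_r \otimes \OO \to \OO(r)$. There is an exact sequence
\[ 0 \to \Sym^{n+1}\cE \to \Sym^{n+1}P_r \otimes \OO \to
   \Sym^n P_r \otimes \OO(r) \to 0, \]
whose last map sends $H^{n+1}$ to $H^n \otimes H$. After twisting by $\OO(q)$,
it is enough to show that $H^1((\Sym^{n+1}\cE)(q))=0$.

The defining sequence of $\cE$ gives $H^1(\cE)=H^2(\cE(-1))=0$, so $\cE$ is
$1$-regular. On projective space, the tensor product of an $i$-regular and a
$j$-regular vector bundle is $(i+j)$-regular \cite[Proposition 1.8.9]{PAG}.
Hence $\cE^{\otimes (n+1)}$ and its direct summand $\Sym^{n+1}\cE$ are
$(n+1)$-regular. Since $q \ge n$, the vanishing follows.
\end{proof}

\subsection{Subset Sums}
For $c \in \CC$, write $\gamma_k(c) = (c,c^2,\dots,c^k) \in \CC^k$. The
coordinates on $\CC^k$ are $v_1,\dots,v_k$, weighted as above.

\begin{Lemma} \label{lemma.sums}
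Let $J,m \ge 1$ and $n = 5J+m$. Let $c_1,c_1',\dots,c_n,c_n'$ be general complex
numbers. Then no nonzero polynomial in $v_1,\dots,v_{J-1}$ of weight at most
$Jm$ vanishes at all the $2^n$ points
\[ \gamma_{J-1}(\tilde c_1) + \dots + \gamma_{J-1}(\tilde c_n),
   \qquad \tilde c_j \in \{c_j,c_j'\}. \]
\end{Lemma}

\begin{proof}
Let $\Omega_k \subseteq \CC^k$ be the closure of the set of differences
$\gamma_k(c')-\gamma_k(c)$. It is irreducible, and for $k \ge 1$ it projects
dominantly to $\Omega_{k-1}$. It contains every multiple $\eta\,{\mathbf e}_k$
of the last basis vector, as one sees by putting $c' = c+\eta\, c^{1-k}/k$ and
letting $c \to \infty$.

For any $n \ge 0$ and $u \in \Omega_k^n$, let $\Sigma(u)$ be the set of all
subset sums of $u_1,\dots,u_n$. Let $\omega(k,n)$ be the least weight of a
nonzero polynomial vanishing on $\Sigma(u)$, for general $u$. In particular
$\omega(0,n)=\infty$. The existence of such a polynomial of weight at most $w$
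is a closed condition on $u$. So for \emph{every} $u \in \Omega_k^n$, there is
one of weight at most $\omega(k,n)$. Translations preserve weight, hence the
lemma asserts that $\omega(J-1,5J+m) > Jm$.

We claim that for $k \ge 1$ and $1 \le q \le n$,
\begin{equation} \label{eq.recursion}
 \omega(k,n) \ge \min\bigl\{\, \omega(k-1,n-q),\;
 \omega(k,n-q)+(k+1)(2^q-1) \,\bigr\}.
\end{equation}
Take the last $q$ vectors to be
${\mathbf e}_k, 2{\mathbf e}_k,\dots,2^{q-1}{\mathbf e}_k$. Take the others
general, and let $\Sigma'$ be their set of subset sums. There is a nonzero
$\varphi$ of weight at most $\omega(k,n)$ which vanishes on
$\Sigma'+j\,{\mathbf e}_k$ for $0 \le j < 2^q$.

If $\varphi$ has degree less than $2^q$ in $v_k$, then it vanishes on
$\Sigma'+\CC\,{\mathbf e}_k$. Its coefficients with respect to $v_k$ then vanish
on the projection of $\Sigma'$, so $\varphi$ has weight at least
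$\omega(k-1,n-q)$. Otherwise, the $(2^q-1)$-th finite difference of $\varphi$ in
the direction ${\mathbf e}_k$ is nonzero and vanishes on $\Sigma'$. Each
difference lowers the weight by at least $k+1$. This proves
(\ref{eq.recursion}).

For $1 \le s \le J-1$, let $q_s = 1+\lceil 2\log_2 (J/(s+1)) \rceil$. The
inequality of arithmetic and geometric means gives
$2^q-1 \ge q\,2^{(q-1)/2}$, hence $(s+1)(2^{q_s}-1) \ge Jq_s$. It follows that
\[ \omega(k,n) > J\,(n-q_1-\dots-q_k) \qquad (0 \le k \le J-1). \]
Indeed, this is trivial if $k=0$ or if the right side is negative. Otherwise it
follows from (\ref{eq.recursion}) with $q=q_k$, by induction on $k+n$. Finally,
\[ q_1+\dots+q_{J-1} \le 2J+2\log_2 \frac{J^J}{J!}
   \le (2+2\log_2 e)\,J < 5J. \qedhere \]
\end{proof}

\section{The Lower Bound} \label{sec.lower}

We will prove the following statement.

\begin{Theorem} \label{thm.weight}
Let $J,m$ be positive integers such that
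\begin{equation} \label{eq.sizes}
 7J+2m \le a \le b.
\end{equation}
If $\Phi$ has weight at most $Jm$ and vanishes on $X_{a,b}$, then $\Phi(W)=0$.
\end{Theorem}

Theorem \ref{thm.A} follows from this and (\ref{eq.isobaric}), by taking
$J = \lfloor a/14 \rfloor$ and $m = \lfloor a/4 \rfloor$. (If $a<14$, it merely
says that $\Phi(x^d-1)=0$, which is clear.)

Assume from now on that $\Phi$ satisfies the hypotheses, and that
$\Phi(W) \neq 0$. In Step I we deform $W$ modulo $y^J$ in a family with
parameters $v_1,\dots,v_{J-1}$, which contains exponentially many products. In
Steps II--IV we eliminate the terms divisible by $y^J$. What remains is a
polynomial in $v$, and Step V shows that it contradicts Lemma \ref{lemma.sums}.

\subsection{Step I: A Family of Truncated Curves}
Divide the set $\{1,\dots,d\}$ into three parts $T_1,T_2,U$, of sizes
$J,\,2J,\,d-3J$. Call a subset $S$ \emph{admissible} if
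\[ |S|=a, \qquad T_1 \subseteq S, \qquad S \cap T_2 = \varnothing. \]
Its complement $S^c$ then has size $b$ and contains $T_2$.

Let $f = (1-y)^{1/d} \in R$, so that $\ov W = x^d-f^d$. Let $\epsilon_s \in R$
be the sum of the terms of $f^s$ of degree greater than $s$. Thus $y^{s+1}$
divides $\epsilon_s$, and $\epsilon_s=0$ for $s \ge J-1$. For
$c=(c_1,\dots,c_d) \in \CC^d$ and any subset $S$, put
\[ \pi_S = \prod_{i \in S}(x-c_i), \quad
   L_S = \prod_{i \in S}(1-c_i f t), \quad
   p(S) = \sum_{i \in S} \gamma_{J-1}(c_i). \]
When $S$ is the whole set, we write $\pi$ and $p$. For $v \in \CC^{J-1}$, define
\[ E(v) = \exp\Bigl(\, \sum_{s=1}^{J-1} v_s\,\epsilon_s\, \frac{t^s}{s} \Bigr)
   \in R[[t]]. \]
Then for every $S$,
\begin{equation} \label{eq.EL}
 E(p(S))\,L_S = \exp\Bigl( -\sum_{s \ge 1} \sum_{i \in S} c_i^s\,
 (f^s-\epsilon_s)\, \frac{t^s}{s} \Bigr) \in \cA.
\end{equation}

For $j=1,2$, let $D_j(v)$ be the sum of the terms of $E(v)L_{T_j}$ of degree at
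most $|T_j|$ in $t$. It is congruent to $E(v)L_{T_j}$ modulo $t^J$. Consider
\[ \widehat F_v = D_1(v)\,D_2(p-v)\,L_U. \]
This has degree at most $d$ in $t$, and is congruent to $E(p)L_{\{1,\dots,d\}}$
modulo $t^J$. Hence it lies in $\cA$, and (\ref{eq.lift}) gives an element
\[ F_v = x^d\,\widehat F_v(1/x) \in \ov P_d \subseteq P_d, \]
which depends polynomially on $c$ and $v$.

\begin{Lemma} \label{lemma.family}
The family $F_v$ has the following properties.
\begin{enumerate}
\item The coefficient of $x^iy^r$ in $F_v$ has weight at most $r$ in $v$.
\item If the $c_i$ are the $d$-th roots of unity and $v=0$, then $F_v=\ov W$.
\item For each admissible $S$, there exist $G_S \in P_a$, $H_S \in P_b$ and
$N_S \in P_{d-J}$ such that
\[ G_SH_S = F_{p(S)}+y^JN_S, \quad G_S(x,0)=\pi_S, \quad H_S(x,0)=\pi_{S^c}. \]
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $y^{s+1}$ divides $\epsilon_s$, the coefficient of $y^r$ in $E(v)$ or
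$E(p-v)$ has weight at most $r$. This property survives products and
truncations, which proves (1).

In case (2) we have $p=0$, because $J-1<d$. Hence
$\widehat F_0 = \prod (1-c_ift) = 1-f^dt^d$.

For (3), observe that $\widehat F_{p(S)}$ is the product of
\[ D_1(p(S))\,L_{S \setminus T_1} \quad \text{and} \quad
   D_2(p(S^c))\,L_{S^c \setminus T_2}. \]
These have degrees at most $a$ and $b$ in $t$. Modulo $t^J$ they agree with the
series (\ref{eq.EL}) for $S$ and $S^c$, so they lie in $\cA$. Define $G_S,H_S$
from them by (\ref{eq.lift}). Their values at $y=0$ are as stated, since
$E(v) \equiv f \equiv 1$ modulo $y$.
\end{proof}

By (2), the expression $\Phi(F_v+y^JK)$ is a nonzero polynomial in $c$, $v$ and
$K \in P_{d-J}$. \emph{We now fix a general $c$.} Specifically, we require that
\begin{itemize}
\item the $c_i$ are distinct,
\item $\Phi(F_v+y^JK)$ is nonzero as a polynomial in $(v,K)$, and
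\item the conclusion of Lemma \ref{lemma.sums} holds for every choice of $5J+m$
disjoint pairs among the $c_i$.
\end{itemize}

Let $\cM$ be the space of polynomials in $v$ of weight at most $Jm$. For
admissible $S$, let $\ell_S : \cM \to \CC$ be evaluation at $p(S)$. By (1), we
have a nonzero polynomial map
\[ \Psi_0 : P_{d-J} \lra \cM, \qquad K \longmapsto \Phi(F_v+y^JK). \]

\subsection{Step II: Passage to Leading Terms}
Write $K = A+y^JB$, where
\[ (A,B) \in V = \ov P_{d-J} \times P_{d-2J}. \]
For polynomials on $V$, let $\Deg$ be the degree in which the coordinates of $A$
count once and those of $B$ count twice. As coefficients of $y^JK$, these
coordinates have weights at least $J$ and $2J$ respectively. Therefore
$\Deg \Psi_0 \le m$. For admissible $S$, define
\[ \mu_S : P_{a-J} \times P_{b-J} \lra V, \qquad
   \mu_S(K_1,K_2) = \bigl(\, \ov{\pi_{S^c}K_1+\pi_SK_2},\; K_1K_2 \,\bigr). \]

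\begin{Proposition} \label{prop.leading}
There is a nonzero polynomial map $\Psi : V \to \cM$ with $\Deg \Psi \le m$,
such that $\ell_S \circ \Psi \circ \mu_S = 0$ for every admissible $S$.
\end{Proposition}

\begin{proof}
Let $\tau_\lambda K = \lambda^J K(x,\lambda y)$. Let $\Psi_1(K)$ be the
coefficient of the highest power of $\lambda$ occurring in
$\Psi_0(\tau_\lambda K)$. By Lemma \ref{lemma.family}(3),
\[ (G_S+y^J\tau_\lambda K_1)(H_S+y^J\tau_\lambda K_2)
   = F_{p(S)}+y^J\tau_\lambda K_{(\lambda)}, \]
where
\[ K_{(\lambda)} = \tau_\lambda^{-1}N_S + H_S(x,y/\lambda)\,K_1
   + G_S(x,y/\lambda)\,K_2 + y^JK_1K_2. \]
The product lies in $X_{a,b}$, so $\ell_S\Psi_0(\tau_\lambda K_{(\lambda)})=0$.
Divide by the highest power of $\lambda$ just mentioned and let
$\lambda \to \infty$. This gives
\[ \ell_S\Psi_1\bigl( \pi_{S^c}K_1+\pi_SK_2+y^JK_1K_2 \bigr) = 0. \]
Now replace $K_1,K_2$ by $\lambda K_1,\lambda K_2$. The argument of $\Psi_1$ has
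components
\[ A = \lambda\, \ov{(\pi_{S^c}K_1+\pi_SK_2)}, \qquad
   B = \lambda^2K_1K_2+O(\lambda). \]
Letting $\lambda \to \infty$ again, we see that the part of $\Psi_1$ of highest
$\Deg$ has the required property.
\end{proof}

\subsection{Step III: Removal of Poles}
The set $T_1$ lies in every admissible $S$, so we cannot avoid it by varying
$S$. We treat its elements one at a time, by a refinement procedure akin to
that of Newton--Puiseux and MacLane \cite{MacLane}.

To $(A,B) \in V$ and $K_1 \in P_{a-J}$, associate the following rational
functions of $x$ with coefficients in $R$:
\[ \alpha = A/\pi, \qquad \beta = \ov B/\pi, \qquad \kappa = \ov K_1/\pi_S. \]
Each has at most a simple pole at $c_i$ for $i \in T_1$. If
$(A,B)=\mu_S(K_1,K_2)$, then $\alpha-\kappa = \ov K_2/\pi_{S^c}$. Hence in that
case
\begin{equation} \label{eq.quadratic}
 \beta = \kappa\,(\alpha-\kappa), \quad \text{and $\alpha-\kappa$ is regular at
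 $c_i$ for $i \in T_1$.}
\end{equation}
Put $\xi_i = x-c_i$. A congruence modulo $\xi_i^e$ will mean that the difference
lies in $\xi_i^eR[[\xi_i]]$.

By (\ref{eq.sizes}) and \S\ref{sec.trunc}, each of the spaces
$\ov P_{d-J}$, $\ov P_{d-2J}$, $\ov P_{a-J}$ contains all elements of $R[x]$ of
degree at most $5J+2m$. Hermite interpolation then gives the following fact.
\begin{itemize}
\item[$(\ast)$] At each point $c_i$ with $i \in T_1$, select an initial segment
of the Laurent coefficients, starting from the residue. If at most $5J+2m$ are
selected in all, then the selected coefficients of $\alpha$, $\beta$ and
$\kappa$ can be given arbitrary values in $R$.
\end{itemize}
We will never select more than $2J+m+1$ of them. Each selected coefficient of
$\alpha$ or $\beta$ supplies $J$ linear coordinates on $V$.

A \emph{contact datum} $\cC$ consists of a subset $I \subseteq T_1$, and for
each $i \in I$, an integer $e_i \ge 0$ and a polynomial
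$\sigma^{(i)} \in R[\xi_i]$ of degree at most $e_i$. We write
$|\cC| = \sum e_i$, and require that $|\cC| \le m$. Define affine subspaces
$V_\cC \subseteq V$ and $\cK_{S,\cC} \subseteq P_{a-J}$ by imposing the
following conditions for all $i \in I$:
\[ \begin{array}{ll}
V_\cC: & \text{$\alpha$ is regular at $c_i$, and }
 \beta \equiv \sigma^{(i)}(\alpha-\sigma^{(i)}) \pmod{\xi_i^{e_i+1}}; \\[1mm]
\cK_{S,\cC}: & \kappa \equiv \sigma^{(i)} \pmod{\xi_i^{e_i+1}}.
\end{array} \]
They are nonempty by $(\ast)$. By (\ref{eq.quadratic}), $\mu_S$ maps
$\cK_{S,\cC} \times P_{b-J}$ into $V_\cC$.

Choose linear coordinates for $A$ and for $B$ which include the Laurent
coefficients involved. The equations of $V_\cC$ set some coordinates to zero,
and express some coordinates of $B$ as affine functions of $A$. The remaining
ones are coordinates on $V_\cC$, and we use them to define $\Deg$ there.
Restriction from $V$ does not raise $\Deg$, so this notion is independent of the
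choices.

Call $(\cC,\Psi)$ a \emph{good pair} if $\Psi : V_\cC \to \cM$ is a nonzero
polynomial map such that $\Deg \Psi \le m-|\cC|$, and
\[ \ell_S\Psi(\mu_S(K_1,K_2)) = 0 \]
for all admissible $S$, all $K_1 \in \cK_{S,\cC}$ and all $K_2 \in P_{b-J}$.
Proposition \ref{prop.leading} provides a good pair with $I=\varnothing$.

\begin{Proposition} \label{prop.poles}
There is a good pair with $I=T_1$.
\end{Proposition}

\begin{proof}
Given a good pair $(\cC,\Psi)$ and $i \in T_1 \setminus I$, we construct a good
pair on $I \cup \{i\}$. Write $\xi=\xi_i$ and $m'=m-|\cC|$. Expand
$\alpha = \sum \alpha_j\xi^j$ and $\beta = \sum \beta_j\xi^j$, and put
$\rho=\alpha_{-1}$. By $(\ast)$, we may assume that $\alpha_j,\beta_j$ for
$-1 \le j \le m'+1$ are among the coordinates on $V_\cC$.

For $0 \le e \le m'+1$, let $Y_e$ be the set of triples $(A,B,\sigma)$ such that
$(A,B) \in V_\cC$,
\[ \sigma = \rho\,\xi^{-1}+\sigma_0+\dots+\sigma_e\xi^e \quad (\sigma_j \in R),
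   \qquad \beta \equiv \sigma(\alpha-\sigma) \pmod{\xi^e}. \]
The congruence consists of the equations
\begin{equation} \label{eq.beta}
 \beta_j = \rho\,(\alpha_{j+1}-\sigma_{j+1})
 + \sum_{l=0}^{j} \sigma_l\,(\alpha_{j-l}-\sigma_{j-l})
\end{equation}
for $-1 \le j<e$. So $Y_e$ is an affine space. Its coordinates are
$\sigma_0,\dots,\sigma_e$, together with the coordinates of $V_\cC$ other than
$\beta_{-1},\dots,\beta_{e-1}$.

Let $\Psi^{(e)}$ be the pullback of $\Psi$ to $Y_e$. When $\rho$ is a unit of
$R$, the equations (\ref{eq.beta}) can be solved successively for
$\sigma_0,\dots,\sigma_e$. Hence $Y_e \to V_\cC$ is dominant, and
$\Psi^{(e)} \neq 0$. Counting the coordinates of the $\sigma_j$ once, we have
$\Deg \Psi^{(e)} \le m'$.

Let $o_e$ be the lowest degree in $\rho$ (that is, in its $J$ coordinates) of a
term of $\Psi^{(e)}$. We obtain $\Psi^{(e+1)}$ from $\Psi^{(e)}$ by substituting
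(\ref{eq.beta}) for $\beta_e$. Therefore
\[ 0 \le o_0 \le o_1 \le \dots \le o_{m'+1} \le m'. \]
Let $e$ be the first index such that $o_e=o_{e+1}$, and call this common value
$o$. Then $e \le o \le m'$.

Let $\Theta$ be the part of $\Psi^{(e)}$ of degree $o$ in $\rho$. The part of
$\Psi^{(e+1)}$ of degree $o$ in $\rho$ arises from $\Theta$ by the substitution
\[ \beta_e = \sum_{l=0}^{e} \sigma_l\,(\alpha_{e-l}-\sigma_{e-l}). \]
By the choice of $e$, the result is nonzero. Specialise
$\rho,\sigma_0,\dots,\sigma_e$ in it to values
$\rho^*,\sigma_0^*,\dots,\sigma_e^*$ for which it remains nonzero, and call the
outcome $\Psi'$. Extend $\cC$ to a datum $\cC'$ by setting
\[ e_i=e, \qquad \sigma^{(i)} = \sigma_0^*+\dots+\sigma_e^*\xi^e. \]
The variables left in $\Psi'$ are the coordinates of $V_\cC$ other than
$\rho,\beta_{-1},\dots,\beta_e$, and these are exactly the coordinates of
$V_{\cC'}$. Thus $\Psi'$ is a nonzero map on $V_{\cC'}$, and
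\[ \Deg \Psi' \le m'-o \le m'-e = m-|\cC'|. \]

It remains to check the vanishing. Let $S$ be admissible, and let
$K_1 \in \cK_{S,\cC'}$ and $K_2 \in P_{b-J}$. By $(\ast)$, there is a
$K^\circ \in P_{a-J}$ such that $\ov{K^\circ}/\pi_S$ has residue $\rho^*$ at
$c_i$, and is zero modulo $\xi_j^{e_j+1}$ for each $j \in I$. Then
$K_1+\lambda K^\circ \in \cK_{S,\cC}$ for all $\lambda$. Let $\kappa$ be the
function associated to $K_1+\lambda K^\circ$, and let $\sigma$ be its Laurent
expansion at $c_i$ up to the term in $\xi^e$. At the point
$(A,B) = \mu_S(K_1+\lambda K^\circ,K_2)$, equation (\ref{eq.quadratic}) gives
$\rho=\lambda\rho^*$ and
\[ \beta-\sigma(\alpha-\sigma) = (\kappa-\sigma)(\alpha-\kappa-\sigma)
   \equiv 0 \pmod{\xi^e}. \]
Hence $(A,B,\sigma)$ is a polynomial path in $Y_e$, along which
$\ell_S\Psi^{(e)}$ vanishes. At $\lambda=0$ we have $\sigma=\sigma^{(i)}$ and
$(A,B) \in V_{\cC'}$. Consequently, along this path,
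\[ 0 = \ell_S\Psi^{(e)}
     = \lambda^{o}\,\ell_S\Psi'(\mu_S(K_1,K_2)) + O(\lambda^{o+1}). \]
So $(\cC',\Psi')$ is a good pair.
\end{proof}

\subsection{Step IV: Vanishing on Linear Spaces}
Fix a good pair $(\cC,\Psi)$ with $I=T_1$. Put
\[ g = \prod_{i \in T_1} \xi_i^{e_i+2}, \qquad \text{so that }
   \deg g \le 2J+m, \]
and define
\[ \fa_n = \{K \in P_n : g \text{ divides } \ov K\}
         = g\,P_{n-\deg g}+y^JP_{n-J}. \]
Then $\cK_{S,\cC}$ is a coset of $\fa_{a-J}$.

Let $V^0$ be the linear subspace parallel to $V_\cC$. It is defined by the
conditions that $\alpha$ is regular at $c_i$ and
$\beta \equiv \sigma^{(i)}\alpha \pmod{\xi_i^{e_i+1}}$, for all $i \in T_1$. By
$(\ast)$, the projection $(A,B) \mapsto A$ gives an exact sequence
\begin{equation} \label{eq.V0}
 0 \lra \fa_{d-2J} \lra V^0 \lra
 \{A \in \ov P_{d-J} : \pi_{T_1} \text{ divides } A\} \lra 0.
\end{equation}
Let $\Lambda : V^0 \to \cM$ be the leading form of $\Psi$ with respect to the
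\emph{ordinary} degree. It is nonzero and homogeneous of degree at most $m$.

\begin{Proposition} \label{prop.linear}
Let $S$ be admissible. If $(A,B) \in V^0$ and $\pi_S$ divides $A$, then
$\ell_S\Lambda(A,B)=0$.
\end{Proposition}

\begin{proof}
For $K_1 \in \cK_{S,\cC}$ and $K_2 \in P_{b-J}$, the map $\ell_S\Psi$ vanishes
on the line
\[ \mu_S(K_1,\lambda K_2) = \mu_S(K_1,0)+\lambda\,(\ov{\pi_SK_2},\,K_1K_2). \]
Hence $\ell_S\Lambda(\ov{\pi_SK_2},K_1K_2)=0$. Fix one element
$K_1^* \in \cK_{S,\cC}$, and define a function on $P_{b-J} \times \fa_{d-2J}$ by
\[ \theta(K_2,B) = \ell_S\Lambda\bigl( \ov{\pi_SK_2},\; K_1^*K_2+B \bigr). \]
We have just seen that $\theta(K_2,K_2L)=0$ for all $L \in \fa_{a-J}$. Every
$A \in \ov P_{d-J}$ divisible by $\pi_S$ has the form $\ov{\pi_SK_2}$. So by
(\ref{eq.V0}), it suffices to show that $\theta=0$.

Take the part of $\theta$ of degree $n$ in $B$, and polarise it to a function
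$\theta_n(K_2;B_1,\dots,B_n)$ which is linear in each $B_j$. Its degree in $K_2$
is at most $m-n$. We claim that for $0 \le j \le n$,
\begin{equation} \label{eq.slots}
 \theta_n(K_2;\,K_2L_1,\dots,K_2L_j,\,B_{j+1},\dots,B_n) = 0
\end{equation}
for all $L_1,\dots,L_j \in \fa_{a-J}$ and $B_{j+1},\dots,B_n \in \fa_{d-2J}$.

For $j=n$, this follows by polarising the identity $\theta(K_2,K_2L)=0$ in $L$.
Assume it for some $j \ge 1$. Let $u$ be either $g$ or $y^J$, and put
$q = a-J-\deg u$. Then $q \ge m$ by (\ref{eq.sizes}). The function
\[ (K_2,B') \longmapsto
   \theta_n(K_2;\,K_2L_1,\dots,K_2L_{j-1},\,uB',\,B_{j+1},\dots,B_n) \]
on $P_{b-J} \times P_{b-J+q}$ is linear in $B'$, and has degree less than $m$ in
$K_2$. It vanishes when $B' \in K_2P_q$, because $uP_q \subseteq \fa_{a-J}$. By
Lemma \ref{lemma.div} it is zero. The elements $uB'$, for the two choices of
$u$, span $\fa_{d-2J}$. Hence (\ref{eq.slots}) holds for $j-1$. The case $j=0$
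says that $\theta_n=0$.
\end{proof}

\subsection{Step V: The Contradiction}
Let $Q = \pi_{T_1 \cup U}$, which has degree $d-2J$. For $0 \le r<J$ we have
$d-J-r > \deg Q$. So the right-hand space in (\ref{eq.V0}) has a basis
consisting of the polynomials
\[ y^rx^jQ \quad (0 \le j \le J-r), \qquad
   y^r\,\frac{Q}{x-c_i} \quad (i \in U), \]
for $0 \le r<J$. Lift these to $V^0$, and complete them to a basis of $V^0$ by
elements of $\fa_{d-2J}$.

In the corresponding coordinates, choose a monomial which occurs in $\Lambda$.
It involves at most $m$ basis vectors, and $\Lambda$ is not identically zero on
their span. Let $T \subseteq U$ be the set of those $i$ for which a lift of some
$y^rQ/(x-c_i)$ is among these vectors. Then $|T| \le m$, and there is a point
$(A^*,B^*) \in V^0$ such that
\[ \varphi = \Lambda(A^*,B^*) \neq 0, \qquad
   \pi_{(T_1 \cup U) \setminus T} \ \text{ divides } A^*. \]
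Here $\varphi \in \cM$ is a polynomial in $v$ of weight at most $Jm$. By
Proposition \ref{prop.linear},
\begin{equation} \label{eq.final}
 \varphi(p(S)) = 0 \quad
 \text{for every admissible $S$ disjoint from $T$.}
\end{equation}

Put $n=5J+m$. By (\ref{eq.sizes}), we have $a-J-n \ge 0$ and
\[ 2n+(a-J-n) = a+4J+m \le d-3J-m \le |U \setminus T|. \]
So we can find in $U \setminus T$ a collection of $n$ disjoint pairs, and a set
$S_0$ of $a-J-n$ further elements. Adjoining one element of each pair to
$T_1 \cup S_0$ always produces an admissible set disjoint from $T$. By
(\ref{eq.final}), the nonzero polynomial
\[ v \longmapsto \varphi\bigl(v+p(T_1 \cup S_0)\bigr) \]
vanishes at all the $2^n$ points of Lemma \ref{lemma.sums} formed from these
pairs. Its weight is at most $Jm$, which contradicts the choice of $c$.
Theorem \ref{thm.weight} is proved, and with it Theorems \ref{thm.A} and
\ref{thm.B}. \qed

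\begin{Scholium}
The pencil spanned by $x^d-1$ and $y$ has just two reducible members, namely
these two. Theorem \ref{thm.A} says that it meets the reduced scheme $X_d$ with
multiplicity greater than $\lfloor d/28 \rfloor \lfloor d/8 \rfloor$ at the
first of them. The theorem gives no information on how many \emph{distinct}
reducible members a pencil can have; for that question see \cite{BC}.
\end{Scholium}

\section{The General Curve} \label{sec.general}

We now prove Theorem \ref{thm.C}, by truncating Ruppert's differential equation
along a line. Truncated systems of this kind are used in factorisation
algorithms, see Lecerf \cite{Lecerf}. The point here is that for a general
curve, a truncation of order about $\sqrt{2d}$ is enough.

Let $k$ be the least integer such that $\binom{k}{2} \ge d-1$. Then
$2 \le k \le d$ and $k<\sqrt{2d}+2$. Let ${\mathcal U}$ be the space of pairs
$(g,h) \in P_{d-1} \times P_{d-1}$ such that $\deg_y g \le k$, $\deg_y h<k$, and
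the coefficient of $x^{d-1}$ in $g$ is zero. Its dimension is at most $(2k+1)d$.
For $F \in P_d$, define a linear map on ${\mathcal U}$ by
\[ {\mathcal R}_F(g,h) =
 F^2 \Bigl( \frac{\partial}{\partial y}\frac{g}{F}
          - \frac{\partial}{\partial x}\frac{h}{F} \Bigr)
 = F\,(g_y-h_x)-gF_y+hF_x \pmod{y^k}. \]
Its matrix is linear in $F$. The next proposition shows that some minor of size
$\dim {\mathcal U}$ is a nonzero polynomial vanishing on $X_d$, and this is
Theorem \ref{thm.C}.

\begin{Proposition}
The map ${\mathcal R}_F$ has a nonzero kernel for every $F \in X_d$, and is
injective for general $F \in P_d$.
\end{Proposition}

\begin{proof}
For the first statement, it is enough to treat a general point $F=GH$ of
$X_{a,b}$. Take
\[ g = b\,G_xH-a\,GH_x, \qquad h = b\,G_yH-a\,GH_y, \]
truncated modulo $y^{k+1}$ and $y^k$ respectively. This pair lies in
${\mathcal U}$. It is in the kernel, since before truncation
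$(g\,dx+h\,dy)/F = d\log(G^b/H^a)$. It is nonzero, since $G(x,0)^b/H(x,0)^a$ is
not constant.

For the second statement, one example suffices. Choose distinct numbers
$c_1,\dots,c_d$, and define $\pi$ and $\pi_S$ as in Step I. Since
$1+\binom{k}{2} \ge d$, we can cover $\{1,\dots,d\}$ by sets $S_2,\dots,S_k$
such that $|S_r|=r$ and each $S_r$ meets $S_{r+1}$. Put
\[ F = \pi+\eta \sum_{r=2}^{k} y^r\,\frac{\pi}{\pi_{S_r}}, \]
where $\eta$ is small and nonzero. Then $F=\prod (x-x_i(y))$ for power series
\[ x_i(y) = c_i-\eta \sum_{r\,:\,i \in S_r} \frac{y^r}{\pi_{S_r}'(c_i)}
   + O(\eta^2). \]

Let $(g,h)$ be in the kernel, and write
\[ \frac{g}{F} = \sum_i \frac{g_i(y)}{x-x_i}, \qquad
   \frac{h}{F} = \sum_i \frac{h_i(y)}{x-x_i}. \]
Comparison of partial fractions shows that $g_i' \equiv 0$ and
$h_i \equiv -g_ix_i'$ modulo $y^k$. In particular, $g_i$ is congruent to a
constant $l_i$ modulo $y^{k+1}$.

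Expand $g/F$ in powers of $1/x$. The coefficient of $x^{-s-1}$ is
$\sum g_ix_i^s$. It is a polynomial of degree at most $s$ in $y$, because
$g \in P_{d-1}$, and $F \in P_d$ is monic in $x$. For $s=0$ it is zero, by the
definition of ${\mathcal U}$. Hence $\sum l_i=0$, and the coefficient of $y^r$
in $\sum l_ix_i^s$ vanishes whenever $1 \le s<r \le k$.

Divide the latter linear equations in the $l_i$ by $-s\eta$. As $\eta \to 0$,
they tend to
\[ \sum_{i \in S_r} \frac{l_i\,c_i^{s-1}}{\pi_{S_r}'(c_i)} = 0
   \qquad (1 \le s<r \le k). \]
For fixed $r$, this is a Vandermonde system of rank $r-1$, and it says that
$l_i$ is constant on $S_r$. Together with $\sum l_i=0$, the limiting equations
force all $l_i$ to vanish. The same is then true for small $\eta \neq 0$, and so
$g=h=0$.
\end{proof}

\begin{Problem}
\begin{enumerate}
\item The constant $1/224$ implicit in Theorem \ref{thm.B} has not been
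optimised. Is $\nu(d)=d^2-1$ for all $d$?
\item Theorem \ref{thm.A} depends only on the smaller degree $a$. One would like
to know the least degree of set-theoretic equations for $X_{a,b}$ when $b$ is
much larger than $a$.
\item Is $d^{3/2}$ the correct order for the least degree of a nonzero
polynomial vanishing on $X_d$?
\end{enumerate}
\end{Problem}

\end{document}
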